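\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newenvironment{steps}{\begin{list}{$\triangleright$}%
  {\setlength{\topsep}{1mm}\setlength{\itemsep}{1mm}%
   \setlength{\leftmargin}{6mm}}}{\end{list}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\lsigma}{\underline{\sigma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title{Many More Triangulated 3-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $s(3,n)$ count the combinatorial types of triangulated
  $3$-spheres on $n$~vertices. We prove that $n^{-2}\log_2 s(3,n)$
  tends to a limit $\sigma\le\infty$, and that $\sigma>1/3$. The best
  earlier lower bound, due to Nevo, Santos and Wilson (2016), has the
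  constant~$4/25$. We show that $\sigma$ is finite if and only if the
  number of $3$-spheres with $m$~facets is at most exponential in~$m$,
  which is an open problem of Gromov. We also construct
  $2^{\Omega(n^2)}$ neighborly $3$-spheres on $n$~vertices, where
  $2^{\Omega(n\log n)}$ were known.
\end{abstract}

\section{Introduction}

In 2002, Pfeifle and Ziegler~\cite{PZ} showed that the number $s(3,n)$
of combinatorial types of simplicial $3$-spheres on $n$~vertices
satisfies $\log s(3,n)=\Omega(n^{5/4})$.\footnote{All logarithms are
  to base~$2$.} Nevo and Wilson~\cite{NW} and Nevo, Santos and
Wilson~\cite{NSW} raised the exponent to~$2$. To our knowledge, the
best bounds so far are
\[
   \Big(\frac4{25}-o(1)\Big)\,n^2\ \le\ \log s(3,n)\ \le\ O(n^2\log n),
\]
from \cite{NSW} and \cite{Kalai}, respectively.

Here we prove that the normalized count converges, and we more than
double the constant in the lower bound.

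\begin{theorem}\label{thm:main}
  The limit
  \[
     \sigma\ =\ \lim_{n\to\infty}\frac{\log s(3,n)}{n^2}
  \]
  exists in $(0,\infty]$, and $\sigma\ge 27/80$. In particular,
  $s(3,n)\ge 2^{n^2/3}$ for all large~$n$.
\end{theorem}

One would most like to know whether $n^2$ is the true order of
$\log s(3,n)$. We do not decide this. We prove instead that it is
equivalent to Gromov's question~\cite{Gromov} about the number
$t(3,m)$ of types of simplicial $3$-spheres with $m$~\emph{facets}.

\begin{theorem}\label{thm:gromov}
  Let $\theta=\sup_m \frac1m\log t(3,m)$. There is an absolute
  constant $c>0$ with
  \[
     c\,\theta\ \le\ \sigma\ \le\ \theta/2 .
  \]
  Thus either $t(3,m)\le2^{O(m)}$ and $s(3,n)=2^{(\sigma+o(1))n^2}$
  with $\sigma<\infty$, or $t(3,m)$ has no exponential bound and
  $n^{-2}\log s(3,n)\to\infty$.
\end{theorem}

For \emph{neighborly} $3$-spheres, those in which any two vertices are
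adjacent, we improve the known order of the exponent from $n\log n$
to~$n^2$.

\begin{theorem}\label{thm:neighborly}
  The number $\sn(3,n)$ of types of neighborly simplicial $3$-spheres
  on $n$~vertices satisfies $\log\sn(3,n)\ge(3/50-o(1))\,n^2$.
\end{theorem}

Our main tool is a transfer principle, Theorem~\ref{thm:transfer}. It
takes any family of triangulated balls with a common boundary and no
interior vertices, and places $\Theta(n^2)$ independently chosen
members in one sphere on $n$~vertices. Each member uses up one vertex
pair for every edge that it might contain, plus a number of pairs
linear in the size of its boundary. We apply this to all spheres with
a given number of vertices to obtain the limit, to all spheres with a
given number of facets to obtain Theorem~\ref{thm:gromov}, and to a
stack of cubes over a surface of high genus to obtain the
constant~$27/80$.

We will count spheres on a labeled vertex set. Passing to
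combinatorial types costs a factor of at most $n!=2^{o(n^2)}$, which
affects none of the statements.

\section{Background}

Kalai~\cite{Kalai} showed that in each dimension $d\ge4$ simplicial
$d$-spheres vastly outnumber the boundaries of simplicial polytopes,
of which there are only $2^{O(n\log n)}$ by Goodman and
Pollack~\cite{GP}. Pfeifle and Ziegler settled the case $d=3$ by
inserting a stack of prisms over a surface into a Heegaard splitting
of~$S^3$, and finding in it many octahedra that can be triangulated
independently. Our stack of cubes follows their design. Nevo, Santos
and Wilson start from the join of two paths or from a cyclic polytope,
remove linearly many long balls, and refill each of them using one new
vertex. The books of Section~\ref{sec:books} are a variant of this
idea.

Kalai~\cite[Section~6.3]{Kalai} also conjectured that the logarithms
of the numbers of neighborly spheres and of all spheres are
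asymptotically equal. Novik and Zheng~\cite{NZ} constructed
$2^{\Omega(n^{\lfloor d/2\rfloor})}$ neighborly $d$-spheres for
$d\ge4$. For $d=3$ the best bound we know of is
$2^{\Omega(n\log n)}$, which comes from the neighborly polytopes of
Shemer~\cite{Shemer} and Padrol~\cite{Padrol}.
Theorem~\ref{thm:neighborly} gives Kalai's conjecture for $d=3$ up to
a factor $O(\log n)$, and up to a constant factor if $\theta<\infty$.

An exponential bound in terms of facets is known for the locally
constructible spheres of Durhuus and Jonsson~\cite{DJ}, but Benedetti
and Ziegler~\cite{BZ} proved that not all $3$-spheres are of this
kind. The general problem has been reformulated in terms of nuclei by
Collet, Eckmann and Younan~\cite{CEY}, and in terms of one-vertex
generalized triangulations by Durhuus and Pavelka~\cite{DP}. Both
reformulations still measure size by the number of tetrahedra.

\section{Definitions and notation}

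Complexes are finite abstract simplicial complexes. A \emph{ball} or
\emph{sphere} is $3$-dimensional unless we say otherwise, and a
\emph{disc} is a $2$-ball. A ball is \emph{exposed} if it has no
interior vertices. We use the standard facts~\cite{RS} that two balls
meeting in a disc of both boundaries form a ball, that two balls
meeting in their common boundary form a sphere, and that deleting a
vertex from a sphere leaves a ball.

We write $*$ for the join, and $\{x,y\}*F$ for $(x*F)\cup(y*F)$. A
subcomplex is \emph{induced} if it contains every face spanned by its
vertices. A \emph{chord} of a path is a pair of non-consecutive
vertices. The number of edges of a graph~$H$ is $e(H)$. Until the
limit is known to exist, we work with
\[
   \lsigma\ =\ \liminf_{n\to\infty}\ n^{-2}\log s(3,n).
\]

\section{The ingredients}

We quote three results. The first is due to Adiprasito and
Pat\'akov\'a~\cite[Theorem~2]{AP}, the second to
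Whitney~\cite{Whitney}, and the third to R.~M.~Wilson~\cite{Wilson}.

\begin{theorem}\label{thm:quoted}
  \textup{(a)} A complex that has a PL embedding into~$S^3$ is a
  subcomplex of a simplicial $3$-sphere.

  \textup{(b)} A simplicial $2$-sphere in which every $3$-cycle bounds
  a triangle has a Hamiltonian cycle.

  \textup{(c)} Let $H$ be a graph with at least one edge. For
  infinitely many~$r$, the edges of the complete graph on $r$~vertices
  can be partitioned into copies of~$H$.\hfill$\Box$
\end{theorem}

In (a) the subcomplex can be made induced, by stellar subdivisions of
all faces outside it in order of decreasing dimension.

\subsection{Books}\label{sec:books}

Let $P_1,\dots,P_\ell$ be disjoint paths, where $P_i$ runs from $x_i$
to $y_i\ne x_i$ and indices are taken modulo~$\ell$. A \emph{page}
over these paths is the union of
\begin{steps}
\item a disc $D^-$ without interior vertices, bounded by the cycle
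  $P_1f_1P_2f_2\cdots P_\ell f_\ell$, where the $f_i$ are new vertices
  called \emph{hinges}, and
\item a possibly empty collection of balls whose vertices lie on the
  paths. Each ball meets $D^-$ in a disc of its boundary, these discs
  have disjoint interiors, and two balls meet only within~$D^-$.
\end{steps}
Replacing each of these discs by the complementary disc in the
boundary of its ball turns $D^-$ into a disc~$D^+$ with the same
boundary.

\begin{proposition}\label{prop:book}
  Let $A_1,\dots,A_h$ be pages over $P_1,\dots,P_\ell$, with distinct
  hinges $f_{i,b}$, discs $D_b^\pm$ and cycles $C_b=\partial D_b^\pm$.
  Suppose that no two pages share an edge outside the paths. Let $F_i$
  be the path $f_{i,1}\cdots f_{i,h}$. Then the pages lie in a
  ball~$M$, their \emph{book}, which has just two further vertices
  $o,o'$ and the boundary
  \[
     \partial M\ =\ (o*C_1)\ \cup\ (o'*C_h)\ \cup\
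     \bigcup_{i=1}^{\ell}\,\{y_i,x_{i+1}\}*F_i .
  \]
  Every edge of $M$ that lies neither in a page nor in $\partial M$
  joins $F_\ell$ to some $P_i$, or to some $F_i$ with $i\ne\ell$. For
  $b\ge2$, the hinge $f_{\ell,b}$ is adjacent to all vertices of
  the~$P_i$. The tetrahedra outside the pages depend only on the
  discs~$D_b^\pm$.
\end{proposition}

\begin{proof}
Start with $o*D_1^-$ and attach the balls of~$A_1$. Suppose we have
built a ball $M_b\supseteq A_1\cup\dots\cup A_b$ with $D_b^+$ in its
boundary, in which every face spanned by vertices of the~$P_i$ lies in
one of these pages. Adding to $D_b^+$ the $2\ell$ triangles
$y_if_{i,b}f_{i,b+1}$ and $x_{i+1}f_{i,b}f_{i,b+1}$ gives a disc
bounded by $C_{b+1}$. It meets $D_{b+1}^-$ exactly in $C_{b+1}$, so
the two discs form a $2$-sphere. Delete the vertex $f_{\ell,b+1}$ from
this $2$-sphere, and let $G_b$ be the cone from $f_{\ell,b+1}$ over
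the remaining disc. Then $G_b$ is a ball bounded by the $2$-sphere.

A face of $G_b$ that contains no hinge of $A_{b+1}$ lies in
$D_b^+\cup D_{b+1}^-$, and $A_{b+1}$ meets $M_b$ only in the paths.
Hence $G_b\cap M_b=D_b^+$, and $M_b\cup G_b$ is a ball that meets
$A_{b+1}$ exactly in the boundary disc $D_{b+1}^-$. Attaching the
balls of $A_{b+1}$ gives $M_{b+1}$. Finally put
$M=M_h\cup(o'*D_h^+)$. The stated properties can be read off from the
construction.
\end{proof}

\subsection{Joining balls along tapes}

Let $\Gamma$ be a union of disjoint cycles, which we call
\emph{tapes}. Let $M_1,\dots,M_k$ be balls such that
$M_i\cap M_j\subseteq\Gamma$ for $i\ne j$, and such that each
$M_i\cap\Gamma$ is a disjoint union of paths (possibly single
vertices) in~$\partial M_i$. A vertex of a tape is \emph{regular} if,
in every $\partial M_i$ containing it, it has degree~$4$ and two
opposite ones among its four edges are its tape edges. All other
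vertices of $\Gamma\cup\bigcup_i\partial M_i$ are \emph{singular}.

\begin{proposition}\label{prop:tapes}
  If there are at most $\nu$ tapes, $\nu$ balls and $\nu$ singular
  vertices, then $\Gamma\cup\bigcup_iM_i$ lies in a sphere whose
  number of further vertices is bounded in terms of $\nu$ alone. The
  tetrahedra outside the $M_i$ depend only on $\Gamma$ and
  the~$\partial M_i$.
\end{proposition}

\begin{proof}
Let $Y=\Gamma\cup\bigcup_i(\omega_i*\partial M_i)$, with new
vertices~$\omega_i$. A run of consecutive regular vertices on a tape
lies in a given $\partial M_i$ entirely or not at all. In the first
case all its vertices have the same two neighbors in $\partial M_i$
besides their tape neighbors. So $Y$ arises, by stellar subdivisions
of tape edges, from the complex $Y_0$ in which every longer run is
shortened to three vertices. There are only finitely many
possibilities for $Y_0$ once $\nu$ is given.

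The complex $Y_0$ has a PL embedding into~$\R^3$. To see this, embed
its tapes as polygons with disjoint product neighborhoods
$S^1\times D^2$, and choose $k$ sectors of $D^2$ that meet only in the
center. For each path of the $i$-th cone on a tape, take a small PL
ball in $S^1\times(i\text{-th sector})$ that meets the tape in exactly
this path, which lies in its boundary. Connect the small balls with
index~$i$ by thin tubes to a single ball, keeping the tubes away from
everything else. A PL homeomorphism between two systems of disjoint
arcs and points in $2$-spheres extends to the $2$-spheres, and then to
the balls they bound. This embeds the cones, compatibly with the
tapes.

By Theorem~\ref{thm:quoted}(a), $Y_0$ is an induced subcomplex of a
sphere, and we fix one such sphere for each possible~$Y_0$.
Subdividing the tape edges gives a sphere in which $Y$ is induced. No
interior face of $M_i$ belongs to $Y$ or to another~$M_j$, so none
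belongs to this sphere. We may therefore replace each cone
$\omega_i*\partial M_i$ by~$M_i$.
\end{proof}

\subsection{The transfer principle}

\begin{theorem}\label{thm:transfer}
  There is an absolute constant $C$ with the following property. Let
  $H$ be a graph, and let $\Sigma_1,\dots,\Sigma_k$ be $2$-spheres
  whose vertex numbers sum to~$v$. Let $\F$ be a non-empty set of
  tuples $(B_1,\dots,B_k)$ of exposed balls with
  $\partial B_j=\Sigma_j$, such that in each tuple the graphs of
  the~$B_j$ are edge-disjoint subgraphs of~$H$. Then
  \[
      \lsigma\ \ge\ \frac{\log|\F|}{2\,\big(e(H)+Cv\big)} .
  \]
\end{theorem}

\begin{proof}
We arrange copies of the balls into rods, bind the rods into books,
and join the books along tapes.

\begin{steps}
\item \emph{Hamiltonian boundaries.} We first use a device from graph
  drawing~\cite{KW}. Let $xy$ be an edge of a $3$-cycle of $\Sigma_j$
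  that bounds no triangle, and let $xyz$, $xyz'$ be its two triangles.
  Attach to every $B_j$ the tetrahedra $uxyz$ and $uxyz'$, where $u$
  is a new vertex. The $3$-cycle separates $z$ from~$z'$, so they are
  not adjacent in~$\Sigma_j$, and the number of such $3$-cycles in the
  boundary drops. A planar graph has linearly many $3$-cycles. Hence,
  after adding $O(v)$ vertices and edges to~$H$, we may assume by
  Theorem~\ref{thm:quoted}(b) that each $\Sigma_j$ has a Hamiltonian
  cycle.

\item \emph{The copies.} Let $p$ be a large prime. Every tape will be
  a cycle whose vertices have \emph{positions} in~$\Z_p$, in the
  natural cyclic order. Give each vertex $w$ of $H$ a tape and a slope
  $\lambda_w\in\Z_p$. Choose the slopes distinct, and such that
  $1/\lambda_w$ is represented by an integer between $p/3$ and~$2p/3$.
  For $(a,b)\in\Z_p^2$, let $w(a,b)$ be the vertex in position
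  $a+\lambda_wb$ on the tape of~$w$. For each $(a,b)$ pick any member
  of~$\F$, and let $B_j(a,b)$ be the copies of its balls on the
  vertices $w(a,b)$. For $w\ne w'$, the pair $w(a,b),w'(a,b)$
  determines $(a,b)$. Thus all these balls are edge-disjoint.

\item \emph{The rods.} Split $\Z_p$ into three intervals of nearly
  equal length. Fix one of them, $I=\{a_0,\dots,a_1\}$, fix $j$
  and~$b$, and drop $b$ from the notation. The Hamiltonian cycle
  $w_1\cdots w_d$ cuts $\Sigma_j$ into two discs $E^-$ and~$E^+$. For
  $a_0<a\le a_1$ and $1\le i\le d$, let $u_i(a)$ be a new vertex, and
  let $Q_i(a)$ be the $4$-cycle
  $w_i(a-1)\,w_{i+1}(a-1)\,w_{i+1}(a)\,w_i(a)$, where $w_{d+1}=w_1$.
  Connect the disjoint balls $B_j(a-1)$ and $B_j(a)$ by
  \[
     u_d(a)*\Big(E^+(a-1)\ \cup\ E^-(a)\ \cup\
     \bigcup_{i<d}u_i(a)*Q_i(a)\Big),
  \]
  which is a cone over a disc. This yields a ball. For $a_0<a<a_1$ and
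  all~$i$, attach to it the tetrahedron
  $w_i(a)\,w_{i+1}(a)\,u_i(a)\,u_i(a+1)$ along two boundary triangles.
  The resulting ball is the \emph{rod} of $(j,I,b)$. Its boundary
  contains the cycle $W_1U_1\cdots W_dU_d$ through all its vertices,
  where
  \[
     W_i=w_i(a_0)\cdots w_i(a_1),\qquad U_i=u_i(a_1)\cdots u_i(a_0+1).
  \]

\item \emph{Tapes for the new vertices.} Put $\mu_d=0$, and $\mu_i=1$
  for $i<d$. For each $(j,i)$, color $\Z_p$ with five colors so that
  $b$ and $b'$ get different colors whenever
  \begin{equation}\label{eq:color}
     b-b'=\pm1/(\lambda_w-\mu_i)
  \end{equation}
  for some $w$ whose copies are adjacent to the vertices $u_i(a)$. For
  $i<d$ only $w_i$ and $w_{i+1}$ occur, so we are coloring a graph of
  maximum degree at most~$4$. For $i=d$, the coloring
  $b\mapsto\lfloor 3b/p\rfloor$ for $0\le b<p$ works by the choice of
  the slopes. Take one new tape for each $(j,i)$ and each color, and
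  put $u_i(a,b)$ in position $a+\mu_ib$ on the tape for the color
  of~$b$. The paths $W_i,U_i$ of a rod now lie on $2d$ different
  tapes, and all its other edges join different tapes.

  None of these other edges lies in two rods. We know this for the
  edges of the balls $B_j(a,b)$. An edge $u_d(a,b)\,u_i(a,b)$
  determines $j$ by its tapes, and $(a,b)$ by its positions $a$ and
  $a+b$. The remaining edges have the form $u_i(a,b)\,w(a-\delta,b)$
  with $\delta\in\{0,1\}$. Such an edge determines $j$, $i$, $w$, the
  color of~$b$, and the difference $(\lambda_w-\mu_i)b-\delta$ of its
  positions. Two different solutions $b,b'$ would
  satisfy~\eqref{eq:color}. So it determines $b$, and then~$a$.

\item \emph{The books.} On each tape fix three arcs with
  $2\lceil p/3\rceil$ vertices, such that every subpath with at most
  $\lceil p/3\rceil$ vertices lies in one of them. For each rod choose
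  such arcs $P_1,\dots,P_{2d}$ containing $W_1,U_1,\dots,W_d,U_d$, and
  orient them like these paths. Group the rods according to $j$, $I$
  and the chosen arcs. The number of groups is bounded independently
  of~$p$.

  Each rod extends to a page over its arcs. Let $J_i$ be the path that
  runs from $y_i$ backwards along $P_i$ until it reaches the rod,
  follows the edge of the Hamiltonian cycle of the rod to $P_{i+1}$,
  and runs backwards along $P_{i+1}$ to~$x_{i+1}$. For $D^-$ take one
  of the two discs into which this cycle cuts the boundary of the rod,
  together with the fans $f_i*J_i$. For the hinges $f_i$ we use one
  new tape for each $(j,I,i)$: number the $p$ rods with given $(j,I)$
  so that each group gets consecutive numbers, and place the hinge of
  each rod in the position given by its number.

  By Proposition~\ref{prop:book}, each group lies in a book, with its
  own vertices $o,o'$. Every edge of a book that is not a tape edge
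  lies in a rod, or contains a hinge or one of $o,o'$. Hence different
  books share only vertices and edges of tapes.

\item \emph{The pairs of tapes that are used.} An edge of a book that
  avoids $o,o'$ and is not a tape edge joins two different tapes. We
  list the pairs of tapes that can occur. First there are the edges
  of~$H$. Next, $\Sigma_j$ has $d$ tapes for the~$w_i$, $5d$ for
  the~$u_i$ and $6d$ for hinges. The eight tapes for $u_d$ and
  $f_{2d}$ may be joined to any of these $12d$ tapes. Apart from this,
  a tape for $u_i$ is joined to the tapes of $w_i$ and $w_{i+1}$, and
  a hinge tape to the six tapes that may carry the two arcs next to
  it. This makes at most $96d+10d+36d$ pairs for each~$j$. So the
  listed pairs form a graph $H^+$ on the set of tapes, which does not
  depend on $p$ and has $e(H^+)\le e(H)+Cv$.

\item \emph{The sphere.} By Theorem~\ref{thm:quoted}(c), partition the
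  complete graph on a set of $r$~tapes into $\binom r2/e(H^+)$ copies
  of~$H^+$. Carry out the construction for each copy. The books still
  meet only in the tapes. By the formula for $\partial M$ in
  Proposition~\ref{prop:book}, the only singular vertices are the
  vertices $o,o'$ and the ends of the paths $P_i$ and~$F_i$. Their
  number is bounded independently of~$p$. For fixed~$r$,
  Proposition~\ref{prop:tapes} thus gives a sphere with $rp+O(1)$
  vertices.
\end{steps}

We have chosen $p^2\binom r2/e(H^+)$ members of~$\F$ freely. The
tetrahedra outside the chosen balls, and the boundaries of these
balls, do not depend on the choices. So different choices give
different spheres on the same vertex set. Given a large~$n$, take a
prime $p=(1-o(1))\,n/r$ for which there are at most $n$ vertices, and
add the missing ones by subdividing one of the fixed tetrahedra. This
shows
\[
   \lsigma\ \ge\ \frac{r-1}{2r}\cdot\frac{\log|\F|}{e(H^+)},
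\]
and it remains to let $r\to\infty$.
\end{proof}

\subsection{Exposing the vertices of a sphere}

A \emph{cover} of a sphere is a set of its tetrahedra that is
connected in the dual graph and contains every vertex. A ball is
\emph{stacked} if it is built from a tetrahedron by repeatedly coning
a boundary triangle from a new vertex.

\begin{proposition}\label{prop:expose}
  Let $T$ be a cover of a sphere $X$ with $\tau$ tetrahedra. Then $T$
  can be replaced by tetrahedra that each contain a new vertex, so
  that the result is an exposed ball $X^T$ with $\tau+3$ vertices and
  the following holds.

  \textup{(a)} The new tetrahedra and $\partial X^T$ depend only
  on~$T$.

  \textup{(b)} Each new edge contains a new vertex, and the new edges
  can be oriented with all out-degrees at most~$7$.

  \textup{(c)} There are a stacked ball $K$ with
  $\partial K=\partial X^T$ and a simplicial map $\pi\colon K\to X$
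  that takes the tetrahedra of $K$ bijectively to~$T$, and takes each
  vertex to itself or to one of its neighbors in~$X^T$.
\end{proposition}

\begin{proof}
Glue disjoint copies of the tetrahedra of~$T$, one at a time, along a
spanning tree of their dual graph. This gives a stacked ball $K$ and a
map $\pi\colon K\to X$. It embeds the interior of~$K$, and the image
of the interior is disjoint from $\pi(\partial K)$. Order the vertices
of $K$ by their appearance. A vertex $z$ and its earlier neighbors
form a face $N(z)$ of~$K$, so $\pi$ is injective on~$N(z)$. Call $z$
\emph{first} if no earlier vertex has the same image.

In the cone $\omega*\partial K$, subdivide the edge $\omega z$ by a
new vertex $\hat z$ for every $z$ that is not first, working from the
latest such vertex to the earliest. Put $\hat z=z$ if $z$ is first.
The result is a ball $K'$ with boundary~$\partial K$, in which every
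interior face contains an interior vertex. The link of $\omega$ is a
copy of $\partial K$ on the vertices~$\hat z$.

The boundary neighbors of $\omega$ are the first vertices. A boundary
neighbor of $\hat z\ne z$ either lies in $N(z)$ or is a first vertex
later than~$z$. In both cases $\pi$ is injective on the set of
boundary neighbors. So the interior faces of $K'$ remain
non-degenerate and distinct when $\pi$ is applied to their boundary
vertices. Replacing the image of the interior of $K$ in $X$ by the
interior of $K'$ therefore gives a simplicial sphere. In it, $\omega$
is adjacent to all other vertices, and we let $X^T$ be the ball left
by deleting~$\omega$.

Part (a) is clear. Every new edge can be oriented from some $\hat z$
to (the image of) $z$, $y$ or~$\hat y$, where $y$ is one of the at
most three earlier neighbors of~$z$. This gives~(b). For (c), identify
each vertex $z$ of $K$ with the vertex $\hat z$ of~$X^T$.
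\end{proof}

Different spheres $X$ with the same cover $T$ give different
balls~$X^T$, since the tetrahedra of $X$ outside $T$ are those of
$X^T$ without a new vertex.

\begin{proposition}\label{prop:cover}
  Every sphere with $m$ vertices has a cover with $O(m^{9/5}\log m)$
  tetrahedra.
\end{proposition}

\begin{proof}
Let $k=\lceil m^{1/5}\rceil$. For each vertex~$u$, start with a
tetrahedron at~$u$ and add adjacent tetrahedra until exactly $k$
vertices have been met. This gives a connected set $T_u$ of at most
$k^4$ tetrahedra. Greedily choose a set $D$ of $O((m/k)\log m)$
vertices that meets the vertex set of every~$T_u$; this is possible
because some vertex always lies in a fraction at least $k/m$ of the
sets not yet met.

Join each vertex of $D$ to one fixed vertex by a shortest path. No
vertex has more than three neighbors on a shortest path, so the
degrees along it sum to at most~$3m$. A vertex of degree~$d$ lies in
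$2d-4$ tetrahedra, so at most $6m$ tetrahedra meet the path. The
tetrahedra that meet one of the paths form a connected set, which
shares a tetrahedron with every~$T_u$. Together with the $T_u$ they
form a cover of size at most $6m|D|+mk^4$.
\end{proof}

\subsection{Cubes over a surface}

\begin{proposition}\label{prop:cube}
  There are $182$ balls on the vertices of the $3$-cube whose
  boundaries arise by adding one diagonal to each square, and whose
  interior edges are space diagonals. Two of them contain no space
  diagonal. For each set of one or two space diagonals, $18$ of them
  contain exactly these.
\end{proposition}

\begin{proof}
The two triangulations with five tetrahedra have no interior edge.
Given one space diagonal, the other six vertices form a hexagon. Pick
one of its $18$ independent sets, cut off these corners of the cube,
and join the diagonal to the polygon formed by the remaining hexagon
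vertices. Two space diagonals span a rectangle that cuts the cube into
two triangular prisms. Each prism has six triangulations, three for
each diagonal of the rectangle. Triangulate the prisms using different
diagonals, which can be done in $18$ ways, and insert between them the
tetrahedron on the four vertices of the rectangle.
\end{proof}

We call these balls \emph{fillings}. If only $\kappa$ prescribed space
diagonals may be used, the number of available fillings is
\begin{equation}\label{eq:Z}
   Z_\kappa\ =\ 2,\ 20,\ 56,\ 110,\ 182
   \qquad\text{for }\kappa=0,1,2,3,4.
\end{equation}

\begin{proposition}\label{prop:surface}
  For every prime $q>7$ there is a closed connected orientable surface
  $S_q$ with $8q$ vertices and $6q^2$ squares, in which the $24q^2$
  edges and diagonals of squares all join different pairs of vertices.
  Some set $\mathcal Q$ of at most $6q$ squares is connected through
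  edges and contains all vertices.
\end{proposition}

\begin{proof}
The vectors $g_i=(1,i)$ for $1\le i\le6$, $g_7=(-6,0)$ and
$g_8=(0,-21)$ in $\Z_q^2$ are pairwise linearly independent and sum to
zero. Let $S_q$ be the regular $\Z_q^2$-covering of the surface of the
cube that is branched at the eight corners with monodromies~$g_i$.
Over corner~$i$ lie $q$ vertices, each with stabilizer
$\langle g_i\rangle$ and each in $3q$ squares.

The $24$ edges and face diagonals of the cube join different pairs
$ij$ of corners. The group $\Z_q^2$ acts simply transitively on the
lifts of such a segment, and also on the pairs formed by a vertex
over~$i$ and a vertex over~$j$. So each such pair is joined by exactly
one lift. For $\mathcal Q$ take all squares that meet a fixed edge.
They contain all vertices, since every corner of the cube is joined by
an edge or a face diagonal to an end of any given edge.
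\end{proof}

\section{Many more triangulated 3-spheres}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that the limit exists, and then construct the family
that gives the lower bound.

\begin{steps}
\item \emph{The limit.} Represent every type of sphere with $m$
  vertices on the vertex set $\{1,\dots,m\}$. By
  Proposition~\ref{prop:cover}, each has a cover of size at most
  $\tau=O(m^{9/5}\log m)$. There are at most $m^{4\tau}$ such sets of
  tetrahedra, so at least $s(3,m)/m^{4\tau}$ of the spheres $X$ share
  a cover~$T$. Their balls $X^T$ are distinct, have a common boundary,
  and have their edges in a common graph with $\binom m2+O(\tau)$
  edges. Theorem~\ref{thm:transfer} with $k=1$ gives
  \[
     \lsigma\ \ge\ \frac{\log s(3,m)-4\tau\log m}{m^2+O(\tau)} .
  \]
  Since $\tau\log m=o(m^2)$, we get
  $\lsigma\ge\limsup_m m^{-2}\log s(3,m)$.

\item \emph{The stack of cubes.} Triangulate $S_q$ by one diagonal in
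  each square, and realize it as an induced subcomplex of a sphere by
  Theorem~\ref{thm:quoted}(a). Cut this sphere along $S_q$ into two
  \emph{caps}, and insert $S_q\times[0,L]$, divided into $6q^2L$
  cubes. By Proposition~\ref{prop:surface}, any two cubes meet in a
  common face or not at all. Choose a filling for each cube. Wherever
  the two sides of a square use different diagonals, insert the
  tetrahedron on its four vertices. The result is a simplicial
  sphere~$X$. Its edges outside the caps are among the
  $8qL+24q^2(3L+1)$ pairs of vertices that lie in a common cube.

  Fix the fillings of the cubes over~$\mathcal Q$, and call the other
  $N\ge(6q^2-6q)L$ cubes \emph{free}. The caps, the fixed fillings and
  the tetrahedra inserted between them form a cover~$T$. Apart from
  the caps, which do not depend on~$L$, it has $O(qL)$ tetrahedra.
  Given $\eps>0$, choose first $q$ and then $L$ large. Then the
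  $182^N$ balls $X^T$ have a common boundary with at most $\eps N$
  vertices, and their edges lie in a graph $H$ with
  $e(H)\le(12+\eps)N$.

\item \emph{Sharing the space diagonals.} Let $O$ be the set of the
  $4N$ space diagonals of free cubes, and let $O_w$ consist of those
  that contain the vertex~$w$. For $\gamma\in\{0,1\}^O$, let
  $H_\gamma$ be the copy of $H$ under the map
  \[
      w\ \longmapsto\ \big(w,\ \gamma|_{O\setminus O_w}\big).
  \]
  The copies of an edge $ww'$ in $H_\gamma$ and $H_{\gamma'}$ coincide
  if and only if $\gamma$ and $\gamma'$ agree outside
  $O_w\cap O_{w'}$. For $\gamma\ne\gamma'$ this means that $ww'\in O$
  and that $\gamma,\gamma'$ differ in just this coordinate. So the
  union of the $H_\gamma$ has at most $2^{4N}(10+\eps)N$ edges. Let
  $\F$ be the set of edge-disjoint tuples that consist of one copy of
  a ball $X^T$ in each~$H_\gamma$.

\item \emph{The count.} Call $\gamma$ even or odd according to its
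  coordinate sum. Graphs $H_\gamma$ of equal parity are edge-disjoint.
  Fill the free cubes of all even copies independently and uniformly
  at random. A free cube of an odd copy shares its four space
  diagonals with four different even copies. Each of them remains
  unused with probability $110/182>3/5$, independently of the other
  three. If $\kappa$ remain unused, the cube has $Z_\kappa$ admissible
  fillings, and \eqref{eq:Z} gives
  \[
    \mathbb E\,\log Z_\kappa\ \ge\
    \frac{16\cdot1+96\cdot4.32+216\cdot5.80+216\cdot6.78+81\cdot7.5}{625}
    \ >\ 6 .
  \]
  The number of ways to complete the even choices is the product of
  these $Z_\kappa$ over all free cubes of odd copies. By Jensen's
  inequality and $\log182>7.5$,
  \[
     \log|\F|\ \ge\ 2^{4N-1}N\,(7.5+6).
  \]
\end{steps}

\noindent Theorem~\ref{thm:transfer} now yields
$\sigma\ge 13.5/\big(4(10+\eps+C\eps)\big)$, which tends to $27/80$ as
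$\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gromov}]
A sphere with $n$ vertices and $e$ edges has $e-n\le n^2/2$ facets.
Hence $s(3,n)\le n^2\,2^{\theta n^2/2}$, and $\sigma\le\theta/2$. For
the other inequality, fix $m$ with $t(3,m)>0$ and put $v=24m+3$.

\begin{steps}
\item \emph{Sparse balls with a common boundary.} For each type of
  sphere with $m$ facets, let $X$ be its barycentric subdivision and
  $T$ the set of all $24m$ tetrahedra of~$X$. Orient each edge of $X$
  from the larger face to the smaller one. With
  Proposition~\ref{prop:expose}(b), this orients the graph of $X^T$
  with out-degrees at most $14+7=21$.

  There are only $2^{O(m)}$ types of stacked balls with $24m$
  tetrahedra, since they are encoded by trees of bounded degree. Keep
  the spheres that give the most frequent type~$K$ in
  Proposition~\ref{prop:expose}(c), and regard their $X^T$ as balls
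  with boundary~$\partial K$. Given $X^T$, there are at most
  $\prod_z(\deg z+1)\le43^v$ possibilities for~$\pi$, and $\pi$
  determines~$X$. In turn $X$ determines the original sphere up to at
  most $24$ possibilities, because the coloring of its vertices by
  dimension is determined by one tetrahedron (see~\cite{Rivasseau}).
  We thus obtain a non-empty set $\G$ of exposed balls with boundary
  $\partial K$ such that
  \[
     \log|\G|\ \ge\ \log t(3,m)-O(m).
  \]

\item \emph{Random packing.} Let $\phi_1,\dots,\phi_v$ be independent
  uniformly random injections of the vertex set of $K$ into a set of
  $170v$ points. We claim that for any $B_1,\dots,B_v\in\G$, the balls
  $\phi_j(B_j)$ are edge-disjoint with probability at
  least~$2^{-v^2}$.

  Suppose $\phi_1,\dots,\phi_{j-1}$ are given, and let $U$ be the
  graph of the at most $21v^2$ edges used so far. Call a point
  \emph{heavy} if its degree in $U$ is at least~$v$. There are at most
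  $42v$ heavy points. Every subgraph of the graph of $B_j$ has average
  degree at most~$42$, so we can order its vertices so that each has
  at most $42$ earlier neighbors. Reveal $\phi_j$ in this order.
  Require each vertex to go to a point that is neither heavy nor
  adjacent in $U$ to the image of an earlier neighbor. At least
  $170v-42v-42v-v=85v$ unused points qualify, so each step succeeds
  with probability at least~$1/2$. This proves the claim.
\end{steps}

\noindent By averaging, for some fixed $\phi_1,\dots,\phi_v$ at least
$|\G|^v2^{-v^2}$ tuples are edge-disjoint. Apply
Theorem~\ref{thm:transfer} to them, with $\Sigma_j=\phi_j(\partial K)$
and $H$ the complete graph on the $170v$ points. We get
\[
   v\log|\G|-v^2\ \le\ (170^2+2C)\,v^2\,\sigma ,
\]
and so $\frac1m\log t(3,m)=O(\sigma+1)$ with an absolute constant.
Since $\sigma\ge27/80$, this is $O(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neighborly}]
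Put $k=\lfloor3(n-3)/5\rfloor$ and $h=n-3-k\ge2k/3$. We build one book
with $h$ pages over the path $P=0,1,\dots,k$, and close it up by a
second ball.

\begin{steps}
\item \emph{The pages.} For $1\le b\le h$ let $c=3(b-1)$. In the
  polygon $0,1,\dots,k,f_b$ draw all chords $\{x,y\}$ of $P$ with
  $x+y=c$. Also draw $\{0,c+1\}$ or $\{c-1-k,k\}$ if it is a chord
  of~$P$; at most one of them is. These chords are nested. Triangulate
  the region that contains $f_b$ by the fan from~$f_b$. The regions
  that are not triangles are then the quadrilaterals
  $\{x,x+1,y-1,y\}$ with $x+y=c$ and $y-x\ge3$. Choose one diagonal in
  each of them to obtain~$D_b^-$. As the balls of the page take the
  tetrahedra on these quadrilaterals, so that $D_b^+$ uses the other
  diagonals.

  A chord $x<y$ with sum $c+1$ is a diagonal of $\{x-1,x,y-1,y\}$
  unless $x=0$. A chord with sum $c-1$ is a diagonal of
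  $\{x,x+1,y,y+1\}$ unless $y=k$. The two exceptions were drawn. So
  page~$b$ contains exactly the chords with sums $c-1$, $c$ and $c+1$,
  and every chord of $P$ lies in exactly one page.

\item \emph{The book.} Let $M$ be the book of these pages. Write
  $f_0=o$ and $f_{h+1}=o'$, and let $F$ be the path
  $f_0\cdots f_{h+1}$. Then $M$ has $n$ vertices, and
  \[
     \partial M\ =\ \big(\{f_0,f_{h+1}\}*P\big)\cup\big(\{0,k\}*F\big).
  \]
  Since the first page is the fan $f_1*P$, every vertex of $F$ is
  adjacent to all of~$P$. Thus the pairs that are not edges of $M$ are
  exactly the chords of~$F$.

\item \emph{Closing up.} The tetrahedra $f_if_{i+1}f_jf_{j+1}$ with
  $0\le i$ and $i+2\le j\le h$ are the lower facets of a cyclic
  $4$-polytope. They form a ball that contains all chords of~$F$. It
  is bounded by the fans from $f_0$ and from $f_{h+1}$ in the polygon
  $f_0\cdots f_{h+1}$. Cone the first fan from the vertex~$0$ and the
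  second from the vertex~$k$. Then attach the join of the edge
  $f_0f_{h+1}$ with~$P$, along the triangles $0f_0f_{h+1}$ and
  $kf_0f_{h+1}$. This gives a ball $M'$ with $\partial M'=\partial M$,
  and every interior face of $M'$ contains a chord of~$F$. Hence
  $M\cap M'=\partial M$, and $M\cup M'$ is a neighborly sphere.
\end{steps}

\noindent The triangles of $D_b^+$ are those triangles of page~$b$
that form a tetrahedron with $f_{b+1}$. So different choices of
diagonals give different spheres. There is one quadrilateral for each
pair $x<y$ in $P$ with $y-x\ge3$ and $x+y$ divisible by~$3$, and the
number of such pairs is $k^2/6-O(k)=3n^2/50-O(n)$.
\end{proof}

\end{document}
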